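\documentclass[11pt]{article}

\usepackage{a4}
\usepackage{latexsym}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}

\newcommand{\Prob}[1]{{\rm Pr}\left[#1\right]}
\newcommand{\eps}{\varepsilon}
\newcommand{\cf}{{\cal F}}
\newcommand{\cc}{{\cal C}}
\newcommand{\proof}{\noindent{\bf Proof.\ \ }}
\newcommand{\proofof}[1]{\noindent{\bf Proof of #1.\ \ }}
\newcommand{\eopf}{\hspace*{\fill}$\Box$\par\smallskip}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf #1}}

\title{Bias and random thinning in positional games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stojakovi\'c and Szab\'o found that in several Maker--Breaker games the
threshold probability for Maker's win on a random board is the reciprocal of
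the threshold bias, and they asked how general this law is. We show that it
fails as badly as possible, even for graph properties. There is a monotone
graph property which Maker achieves on $K_n$ against bias
$\Omega((n/\log n)^{1/3})$, although Breaker wins the unbiased game as soon as
any one percent of the edges is deleted. On general boards the two thresholds
can be prescribed independently of each other. In contrast, if Breaker may
save unused claims for later rounds, then the law holds for every game:
thinning the board with probability $p$ multiplies the threshold bias by
$(1+o(1))p$, up to an additive logarithmic error.
\end{abstract}

\section{Introduction} \label{s:intro}

\paragraph{Two handicaps for Maker.}
Let $X$ be a set of size $N$, and let $\cf\subseteq 2^X$ be an increasing
family with $\emptyset\notin\cf$. In each round of the {\em $(1:b)$ game}
$(X,\cf)$, Breaker claims at most $b$ free elements of $X$, and then Maker
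claims one. Maker wins if the set of her elements belongs to $\cf$ at some
point. The {\em threshold bias} $b_\cf$, introduced by Chv\'atal and
Erd\H os~\cite{ce}, is the least $b$ for which Breaker wins.

Allowing Breaker fewer than $b$ claims does not change the winner, because
Maker can pretend that he took more. We let Breaker start in order to exclude
artefacts of the first move. For example, if the minimal winning sets are all
the pairs through one element $z$, then Maker, moving first, beats almost any
bias, but she loses when $z$ is removed. Our main theorem is valid for either
order of play.

Stojakovi\'c and Szab\'o~\cite{ss} proposed a second handicap. Keep each
element of $X$ independently with probability $p$, and play on the resulting
set $X_p$, which both players see. For a sequence of games, let $p_\cf$ be the
threshold probability for Maker's win in the $(1:1)$ game on $X_p$. Let
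$b^p_\cf$ be the least bias with which Breaker wins on $X_p$ a.s.\ (with
probability tending to one). The main theme of~\cite{ss} is that the two
handicaps appear to be interchangeable, in the sense that
\begin{equation}\label{e:law}
p_\cf=\Theta\left(1/b_\cf\right)
\qquad\mbox{and}\qquad
b^p_\cf=\Theta\left(p\,b_\cf\right)\ \mbox{ for } p=\omega(1/b_\cf).
\end{equation}
We call (\ref{e:law}) the {\em reciprocal law}. Problem~3 of~\cite{ss} asks
which games obey it, and Problem~4 asks whether its first part implies its
second.

\paragraph{Earlier work.}
The law has been confirmed one game at a time. For connectivity and perfect
matchings this was done in~\cite{ss}. Ferber, Glebov, Krivelevich and
Naor~\cite{fgkn} proved it with the sharp constant for Hamiltonicity, perfect
matchings and $k$-connectivity. For the game in which Maker builds a fixed
graph $H$, the order of $b_\cf$ was found by Bednarska and \L uczak~\cite{bl}.
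The matching value of $p_\cf$ was obtained by M\"uller and
Stojakovi\'c~\cite{ms} for cliques on at least four vertices, and by Nenadov,
Steger and Stojakovi\'c~\cite{nss} for a large class of graphs $H$.

There are exceptions, such as the triangle game, where $p_\cf=n^{-5/9}$ and
$1/b_\cf$ has order $n^{-1/2}$~\cite{ss}. In the exceptions we know of, Maker
wins {\em earlier} than the law predicts, because a small favourable subgraph
appears. This leaves open the half of the law that would be most useful: does
a win against bias $b$ always give Maker a win on a random board of density
not much larger than $1/b$?

Two general results point towards a positive answer. Beck's
criterion~\cite{be} and the theorem of Park and Pham~\cite{pp} together imply
that $X_p$ at least contains a winning set once $p=\omega(\log N/b_\cf)$. For
Picker--Chooser games, Nenadov~\cite{ne} recently proved that one direction of
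the probabilistic intuition holds for every increasing family.

\paragraph{Results.}
The answer is negative, already for the edge set of $K_n$ and for families
that are invariant under isomorphism.

\begin{theorem}\label{main1}
There is a constant $c>0$ with the following property. Let $n\ge 3$, let
$0<\eps\le 1/2$, and let $b$ be a positive integer with
\[
b^3\le \frac{c\,\eps^4 n}{\log n\,\log(1/\eps)} .
\]
Then there is an increasing property $\cf$ of graphs on $n$ vertices such
that, whoever starts,
\begin{itemize}
\item[(i)] Maker wins the $(1:b)$ game on $K_n$;
\item[(ii)] Breaker wins the $(1:1)$ game on every $n$-vertex graph with at
most $(1-\eps)\binom n2$ edges.
\end{itemize}
\end{theorem}

For fixed $\eps$ we get $b_\cf=\Omega((n/\log n)^{1/3})$, while $p_\cf$ has
order $1$. For $\eps=n^{-1/8}$ and large $n$, Maker beats bias $n^{1/7}$ on
$K_n$, but a.s.\ loses the unbiased game on $G(n,1-2n^{-1/8})$. In particular,
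no upper bound on $p_\cf$ in terms of $b_\cf$ alone is possible, other than
the trivial one. On general boards there is no relation between the two
thresholds at all.

\begin{theorem}\label{main2}
For every sequence of integers $b=b(n)\ge 2$ and every sequence
$p=p(n)\in(0,1]$, there is a sequence of games with $b_\cf=b$, $p_\cf=p$ and
$b_\cf^{1/2}\le 2$.
\end{theorem}

Choosing $b\to\infty$ and $p=1/b$ gives a negative answer to Problem~4
of~\cite{ss}.

These examples depend on the rule that Breaker forfeits any claims he does
not use. L\"uderssen, Nie\ss en and Rathke~\cite{lnr} recently introduced
{\em budget games}, in which this rule is dropped. With our order of play, the
only restriction on Breaker in the budget game with bias $b$ is that he owns
at most $bt$ elements when Maker makes her $t$th move. For $Y\subseteq X$, let
$\beta(Y)$ be the least integer $b\ge 0$ for which Breaker wins this game on
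the board $Y$. Budget games always obey the second part of (\ref{e:law}) once
$p\beta(X)=\omega(\log N)$, and the implied constant is $1$.

\begin{theorem}\label{main3}
Let $(X,\cf)$ be any game with $N\ge 3$, let $0<p\le 1$ and let $0<\eta<1$.
With probability at least $1-2/N^2$,
\[
\left|\beta(X_p)-p\,\beta(X)\right|\le \eta\, p\,\beta(X)+\frac{7\log N}{\eta}.
\]
\end{theorem}

For the ordinary rules we can recover a weaker law, in which the loss is the
duration of the game.

\begin{theorem}\label{main4}
Suppose that Maker can win the $(1:b)$ game $(X,\cf)$ within $T$ moves. If
$b'\ge 1$ and $pb\ge 64\,b'T$, then with probability at least $1-e^{-pb/16}$
she wins the $(1:b')$ game on $X_p$. In particular, $p_\cf=O(N/b_\cf^2)$
whenever $b_\cf\ge 2$.
\end{theorem}

So a game with $b_\cf>12\sqrt N+1$ cannot be lost by Maker on a typical half
of its board, whereas our construction gives such games with
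$b_\cf=\Omega((N/\log N)^{1/3})$. We do not close this gap. Nor do we obtain
the characterization asked for in Problem~3 of~\cite{ss}.

Section~\ref{s:criterion} contains a version of Beck's criterion in which the
target sets are announced during play. In Section~\ref{s:games} we construct
the games and prove Theorems~\ref{main1} and~\ref{main2}.
Theorems~\ref{main3} and~\ref{main4} are proved in Section~\ref{s:transfer},
and Section~\ref{s:open} lists some open questions.

\heading{Notation.} We write $[K]=\{1,\dots,K\}$. Logarithms are natural
unless a base is shown. Threshold probabilities are defined up to a constant
factor, as in~\cite{ss}. An element is {\em free} if neither player has
claimed it.

\section{A criterion} \label{s:criterion}

In our games Maker faces far too many sets to guard all of them. She guards a
set only after it has become dangerous, much as in the treatment of emergency
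sets in Beck's book~\cite{bebook}. The following lemma permits this. Its proof
is the potential argument of Erd\H os and Selfridge~\cite{es} in the biased
form due to Beck~\cite{be}.

Suppose that some of Maker's moves are reserved for guarding. Call the moment
just before such a move a {\em checkpoint}. After each checkpoint, Breaker
claims at most $a$ elements before the next checkpoint or the end of the game.
At a checkpoint any number of subsets of $X$ may be {\em announced}, in a way
that may depend on the play so far. A set that has $u$ free elements when it
is announced has {\em entry weight} $2^{-u/a}$.

\begin{lemma}\label{l:criterion}
Maker can play her reserved moves so that the following holds, regardless of
her other moves. If the entry weights of all announced sets add up to less
than $1$, then at the end of the game she owns an element of every announced
set.
\end{lemma}

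\proof
At any moment, give an announced set weight $0$ if Maker owns one of its
elements. Otherwise give it weight $2^{-u/a}$, where $u$ is its current number
of free elements. Let $\Phi$ be the total weight, and let $w(y)$ be the total
weight of the announced sets containing $y$.

At a checkpoint, after the announcements, Maker claims a free element $x$
maximizing $w(x)$. Denote this maximum by $w$. Her move lowers $\Phi$ by $w$,
and afterwards every free $y$ has $w(y)\le w$. Put $\rho=2^{1/a}$. A claim of
Breaker multiplies each weight by at most $\rho$, and Maker's other moves
increase no weight. Hence Breaker's $j$th claim after the checkpoint raises
$\Phi$ by at most $(\rho-1)\rho^{j-1}w$. His at most $a$ claims together raise
it by at most $(\rho^a-1)w=w$.

It follows that $\Phi$ never exceeds the sum of the entry weights of the sets
announced so far. An announced set owned entirely by Breaker would have weight
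$1$, so there is no such set at the end of the game.
\eopf

\section{Games} \label{s:games}

The construction can be made invariant under any prescribed group of
symmetries, at a cost that is logarithmic in the size of the group.

\begin{theorem}\label{t:group}
Let $\Gamma$ be a group of permutations of a set $X$ of size $N$. Let
$0<\eps\le 1/2$, let $b\ge 1$ be an integer, and put
\[
\ell=\lceil \log_2(8N|\Gamma|)\rceil,\qquad \lambda=\log_2(2/\eps).
\]
If
\begin{equation}\label{e:size}
N\ge 2^{33}\eps^{-4}\lambda\,\ell\, b^3,
\end{equation}
then there is an increasing $\Gamma$-invariant family $\cf$ with the following
properties. Maker wins the $(1:b)$ game on $X$. On every $Y\subseteq X$ with
$|Y|\le(1-\eps)N$, Breaker wins the $(1:1)$ game by a pairing strategy.
\end{theorem}

Here is the idea. Breaker will have exponentially many ways to win, called
options. To win by a given option he must keep Maker out of a certain set, its
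box, and he must also defend a certain pairing. Every large set of deleted
elements contains some box. On a thinned board he therefore picks that option
and only has to defend its pairing.

On the full board Breaker has to protect a box himself. Different options have
unrelated pairings, so even with a large bias he can defend only a few of
them. Maker disposes of all the others by completing pairs. This takes so
little time that only a few boxes come under attack meanwhile, and she can
guard those.

\subsection{The winning sets} \label{ss:sets}

We assume (\ref{e:size}) and fix
\[
\delta=2^{-10}\eps^2,\qquad s=8b\ell,\qquad
t=\left\lfloor \frac{\delta N}{8b}\right\rfloor,\qquad
K=\left\lceil N(2/\eps)^s\right\rceil .
\]
By (\ref{e:size}) we have $s\le\eps N/2$ and $\delta N/(16b)\le t\le N/4$.
Consequently
\begin{equation}\label{e:t}
t^2\ge\frac{\delta^2N^2}{256\,b^2}\ge 4N\lambda s,
\qquad\mbox{and hence}\qquad t\ge 4\lambda s .
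\end{equation}
We will also use
\begin{equation}\label{e:K}
K|\Gamma|\le 2N|\Gamma|\,(2/\eps)^s\le 2^{\lambda s+\ell-2}.
\end{equation}

A {\em pairing} of $X$ is a collection of $\lfloor N/2\rfloor$ disjoint pairs
of elements. The two elements of a pair are {\em partners}. If $N$ is odd, the
remaining element is its own partner and lies in no pair.

For every $i\in[K]$ we will choose an $s$-element set $C_i\subseteq X$ and a
pairing $P_i$. An {\em option} is a pair $(i,\gamma)\in[K]\times\Gamma$. Its
{\em index} is $i$, its {\em box} is $\gamma(C_i)$, and its pairing is
$\gamma(P_i)$. Define
\[
\cf=\left\{M\subseteq X:\
\begin{array}{l}
\mbox{for every option, $M$ meets its box}\\
\mbox{or contains a pair of its pairing}
\end{array}\right\}.
\]
This family is increasing, $\Gamma$-invariant, and does not contain
$\emptyset$.

Let $A\subseteq S\subseteq X$ with $|A|=t$. We call an index $i$
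\begin{itemize}
\item {\em $S$-heavy} if, for some $\gamma\in\Gamma$, at least $s/2$ elements
of $\gamma(C_i)$ lie in $S$;
\item {\em $(A,S)$-blocked} if, for some $\gamma\in\Gamma$, at least $t/2$
elements of $A$ have their $\gamma(P_i)$-partner in $S$.
\end{itemize}
Both properties persist when $S$ is enlarged.

\begin{lemma}\label{l:random}
The sets $C_i$ and the pairings $P_i$ can be chosen so that
\begin{itemize}
\item[(a)] every $R\subseteq X$ with $|R|\ge\eps N$ contains some $C_i$;
\item[(b)] for every $S$ with $|S|\le\delta N$, fewer than $N$ indices are
$S$-heavy;
\item[(c)] for all $A\subseteq S$ with $|A|=t$ and $|S|\le\delta N$, fewer than
$N$ indices are $(A,S)$-blocked.
\end{itemize}
\end{lemma}

\proof
Choose all $C_i$ and $P_i$ independently and uniformly at random.

A fixed set $R$ with $|R|\ge\eps N$ contains $C_i$ with probability at least
$(\eps-s/N)^s\ge(\eps/2)^s$. So (a) fails with probability at most
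\[
2^N\exp\left(-K(\eps/2)^s\right)\le(2/e)^N .
\]

For (b), fix $S$. Choose the elements of $C_i$ one at a time. Any $j$
specified choices all fall into $\gamma^{-1}(S)$ with probability at most
$\delta^j$. Thus a given index is $S$-heavy with probability at most
$q_1=|\Gamma|\,2^s\delta^{s/2}$. Since $4\sqrt\delta/\eps=1/8$, we get from
(\ref{e:K}) that
\[
Kq_1\le 2N|\Gamma|\left(4\sqrt\delta/\eps\right)^s\le 2^{\ell-2}\,8^{-s}\le 1/16 .
\]
The indices behave independently, so $N$ or more of them are $S$-heavy with
probability at most $(Kq_1)^N\le16^{-N}$. There are at most $2^N$ sets $S$, so
(b) fails with probability at most $8^{-N}$.

For (c), fix $A$, $S$ and $\gamma$. The pairing $\gamma(P_i)$ is uniformly
random. If $N$ is odd, we view it as a perfect matching on $X$ together with a
dummy element. Go through the elements of $A$ in turn, and expose the mate of
each element whose mate is not yet known. Call an exposure {\em successful} if
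the mate lies in $S$ or is the dummy. Given the earlier exposures, this has
probability at most $|S|/(N-2t)\le 2\delta$.

There are at most $t$ exposures. A successful one accounts for at most two
elements of $A$ with a partner in $S$. An unsuccessful one accounts for none,
because $A\subseteq S$. Hence the probability that at least $t/2$ elements of
$A$ have their partner in $S$ is at most $2^t(2\delta)^{t/4}\le 2^{-t}$. So a
given index is $(A,S)$-blocked with probability at most $q_2=|\Gamma|2^{-t}$.
By (\ref{e:t}) and (\ref{e:K}),
\[
Kq_2\le 2^{\lambda s+\ell-2-t}\le 1/16 .
\]
There are at most $3^N$ pairs $A\subseteq S$, so (c) fails with probability at
most $(3/16)^N$.

The three failure probabilities add up to less than $1$.
\eopf

From now on we fix a choice as in Lemma~\ref{l:random}.

\subsection{Breaker on a thinned board} \label{ss:breaker}

\begin{lemma}\label{l:breaker}
If $|Y|\le(1-\eps)N$, then Breaker wins the $(1:1)$ game on $Y$ by a pairing
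strategy, whoever starts.
\end{lemma}

\proof
By Lemma~\ref{l:random}(a), some $C_i$ is disjoint from $Y$. Whenever Maker
claims an element whose $P_i$-partner is a free element of $Y$, Breaker claims
that partner. Maker's set then neither meets $C_i$ nor contains a pair of
$P_i$, so it does not belong to $\cf$.
\eopf

\subsection{Maker on the full board} \label{ss:maker}

\begin{lemma}\label{l:maker}
Maker wins the $(1:b)$ game on $X$.
\end{lemma}

\proof
Maker reserves her even-numbered moves for the strategy of
Lemma~\ref{l:criterion}, with $a=2b$. She uses her odd-numbered moves to
complete pairs. Throughout, $S$ denotes the current set of all elements
claimed by either player. Let $S^*$ be this set at the checkpoint of round
$4t$. Then
\[
|S^*|\le 4t(b+1)\le 8tb\le\delta N .
\]
In particular, free elements are available during the first $4t$ rounds.

\heading{Odd moves.}
In the $t$ odd rounds among $1,\dots,2t$, Maker claims arbitrary free
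elements. Let $A$ be the set of these $t$ elements. From then on, call an
option {\em open} if its index is not $(A,S)$-blocked and Maker owns no pair
of its pairing. An option that is not open never becomes open again.

Consider one of the $t$ odd rounds among $2t+1,\dots,4t$. For each open
option, more than $t/2$ elements of $A$ have a free partner in its pairing.
These partners are distinct, and claiming any one of them completes a pair of
that option. By averaging over the at most $N$ free elements, some free
element completes a pair for at least a $t/(2N)$ fraction of the open options.
Maker claims such an element. By (\ref{e:t}) and (\ref{e:K}), the number of
open options after these $t$ moves is at most
\[
K|\Gamma|\left(1-\frac{t}{2N}\right)^t
\le 2^{2\lambda s}\,e^{-2\lambda s}<1 .
\]
Therefore, at the checkpoint of round $4t$,
\begin{equation}\label{e:dichotomy}
\begin{array}{c}
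\mbox{for every option, either Maker owns one of its pairs}\\
\mbox{or its index is $(A,S^*)$-blocked.}
\end{array}
\end{equation}
Her later odd moves are arbitrary.

\heading{Even moves.}
To {\em announce an index} $i$ means to announce all the boxes $\gamma(C_i)$,
$\gamma\in\Gamma$. At every checkpoint up to and including that of round $4t$,
Maker announces all $S$-heavy indices that she has not announced before. At
the checkpoint of round $4t$ she also announces all remaining
$(A,S^*)$-blocked indices. She announces nothing after that.

Every announced index is $S^*$-heavy or $(A,S^*)$-blocked. By
Lemma~\ref{l:random}(b) and~(c), fewer than $2N$ indices are announced, and
hence fewer than $2N|\Gamma|$ boxes.

Suppose that $i$ is announced at some checkpoint. Then $i$ was not heavy at
the previous checkpoint, or at the start of the game if there is no previous
checkpoint. At most $2b+2$ elements have been claimed since then. So each box
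of index $i$ still has at least
\[
s/2-2b-2\ge 4b\ell-4b\ge 2b\ell
\]
free elements, and its entry weight is at most $2^{-\ell}$.The entry weights thus add up to at most $2N|\Gamma|2^{-\ell}\le 1/4$. By
Lemma~\ref{l:criterion}, Maker ends the game with an element in every
announced box. Together with (\ref{e:dichotomy}), this shows that her set
belongs to $\cf$.
\eopf

Lemmas~\ref{l:breaker} and~\ref{l:maker} prove Theorem~\ref{t:group}. Since
Breaker may claim nothing in the first round, Lemma~\ref{l:maker} also covers
the game in which Maker starts.

\subsection{Graph properties and prescribed thresholds} \label{ss:graphs}

\proofof{Theorem~\ref{main1}}
Apply Theorem~\ref{t:group} with $X=E(K_n)$, and let $\Gamma$ be the group
induced by all permutations of the vertices. A $\Gamma$-invariant family is a
graph property. We have $N\ge n^2/3$, $\ell=O(n\log n)$ and
$\lambda=O(\log(1/\eps))$. So the hypothesis on $b$ implies (\ref{e:size}) if
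$c$ is small enough.
\eopf

With the trivial group and fixed $\eps$, Theorem~\ref{t:group} allows $b$ of
order $(N/\log N)^{1/3}$, as claimed in the introduction.

\smallskip
\proofof{Theorem~\ref{main2}}
The board is a disjoint union $X_0\cup X_1\cup X_2$, where
\begin{itemize}
\item $X_0$ has $b$ elements;
\item $(X_1,\cf_1)$ is a game given by Theorem~\ref{t:group} for the trivial
group, $\eps=1/4$ and bias $2b$, with $|X_1|\ge n$;
\item $X_2$ consists of $r=\lceil p^{-3}\rceil$ disjoint triples, each with one
{\em centre} and two {\em leaves}.
\end{itemize}
A set $M$ is winning if it meets $X_0$ and satisfies $M\cap X_1\in\cf_1$, or if
it contains the centre and a leaf of some triple.

With bias $b$, Breaker first claims all of $X_0$. After that, whenever Maker
enters a triple he claims the rest of it, and so he wins. Against bias $b-1$,
Maker first claims an element of $X_0$ and then plays on $X_1$, treating
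Breaker's first two moves as a single move. She wins by the choice of $\cf_1$.
Hence $b_\cf=b$.

Now thin the board with probability $q\le1/2$. A.s.\ at most $3|X_1|/4$
elements of $X_1$ survive, and then Breaker has a pairing strategy on them
that keeps Maker from achieving $\cf_1$. With bias $2$ he can defend the
triples as well, so $b_\cf^{1/2}\le2$.

If $q=o(p)$, then a.s.\ no triple survives whole. Breaker extends his pairing
by pairing up the two survivors of each triple that has two, and he wins the
unbiased game. If instead $q=\omega(p)$, then a.s.\ at least two triples
survive whole. One of them is untouched after Breaker's first move, and Maker
wins by claiming its centre and then one of its leaves. Hence $p_\cf=p$.
\eopf

\heading{Remark.} Problem~4 of~\cite{ss} also has a negative answer when Maker
starts, which is the convention of that paper. Omit $X_0$ and the requirement
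to meet it, and take $r=b_1^3$, where $b_1>2b$ is the threshold bias of
$(X_1,\cf_1)$ with Maker starting. Breaker can always answer on the part of
the board where Maker has just played. So the same argument gives $b_\cf=b_1$,
$p_\cf=1/b_1$ and $b_\cf^{1/2}\le2$.

\section{Transferring strategies} \label{s:transfer}

Both positive results use the following simulation. Let $\sigma$ be a
deterministic winning strategy for Maker on $X$. While playing the real game
on $X_p$, Maker keeps an imaginary game on $X$, in which she owns the same
elements as in the real one.

At each of her turns she starts with an empty move for the imaginary Breaker.
She then asks $\sigma$ for its reply $x$, on the assumption that his current
move is complete. We call $x$ a {\em probe}.
\begin{itemize}
\item If $x$ lies in $X_p$ and is free in the real game, she {\em accepts} it.
That is, she claims it in both games, and her turn ends.
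\item Otherwise she {\em rejects} it. That is, she adds it to the current move
of the imaginary Breaker and asks $\sigma$ again.
\end{itemize}
The simulation {\em fails} if a rejection makes the imaginary Breaker's move
illegal.

No element is probed twice. As long as the imaginary play is legal and Maker
has not yet won, $\sigma$ has a reply, because it is a winning strategy. So
either the simulation fails or Maker wins the real game.

Passing over unavailable elements in this way is reminiscent of the random
strategies in~\cite{bl,fkn}. The union bounds below resemble the fingerprint
counting of Kleitman and Winston~\cite{kw}.

\subsection{Budget games} \label{ss:budget}

Let $Z$ be a binomial random variable, let $0<\eta<1$ and let $a\ge0$.
Markov's inequality, applied to $(1+\eta)^Z$ and to $(1-\eta)^Z$, gives
\begin{align}
\Prob{Z\ge(1+\eta)\mu+a}&\le e^{-\eta a/2}
&&\mbox{if } {\bf E}Z\le\mu, \label{e:upper}\\
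\Prob{Z\le(1-\eta)\mu-a}&\le e^{-\eta a}
&&\mbox{if } {\bf E}Z\ge\mu\ge 0. \label{e:lower}
\end{align}

\proofof{Theorem~\ref{main3}}
Write $\beta=\beta(X)$.

For the upper bound, fix a winning strategy for Breaker in the budget game on
$X$ with bias $\beta$. The set $R$ that he owns when Maker makes her $t$th
move has size at most $\beta t$. It is determined by her first $t-1$ moves, so
there are at most $N^{t-1}$ possibilities for it. By (\ref{e:upper}), each of
them satisfies
\begin{equation}\label{e:R}
|R\cap X_p|\le \left((1+\eta)p\beta+\frac{6\log N}{\eta}\right)t
\end{equation}
except with probability $N^{-3t}$. Thus (\ref{e:R}) holds for all $t$ and all
$R$ with probability at least $1-N^{-2}$.

In that case Breaker wins on $X_p$ by following his strategy on $X$ and
actually claiming only the elements that lie in $X_p$. Rounding the bias up,
we get $\beta(X_p)\le(1+\eta)p\beta+7\eta^{-1}\log N$.

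For the lower bound, put
\[
b=\beta-1,\qquad
b'=\left\lfloor(1-\eta)pb-\frac{3\log N}{\eta}\right\rfloor .
\]
If $b'<0$ there is nothing to prove. Otherwise Maker has a winning strategy
$\sigma$ in the budget game on $X$ with bias $b$. She uses the simulation
against a real Breaker with bias $b'$.

Suppose that the simulation fails in round $t$. The set $R$ of all rejected
probes then has size $bt+1$. Every element of $R\cap X_p$ belongs to the real
Breaker, so $|R\cap X_p|\le b't$.

Moreover, $R$ is determined by the sequence $x_1,\dots,x_{t-1}$ of accepted
probes. Indeed, in round $j<t$ the probes are rejected until $x_j$ comes up,
and in round $t$ they are rejected until there have been $bt+1$ rejections in
total. So $R$ belongs to a family of at most $N^{t-1}$ sets that does not
depend on $X_p$ or on Breaker's strategy. By (\ref{e:lower}), each of these
sets meets $X_p$ in at most $b't$ elements with probability at most $N^{-3t}$.

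Summing over $t$, we see that with probability at least $1-N^{-2}$ no strategy
of Breaker can make the simulation fail. Then
\[
\beta(X_p)\ge b'+1\ge(1-\eta)p\beta-\frac{4\log N}{\eta},
\]
which completes the proof.
\eopf

Saving claims can only help Breaker. So the lower bound in
Theorem~\ref{main3} also applies to the ordinary game.

\begin{corollary}\label{c:budget}
For every sequence of games with $N\to\infty$, and for
$p=\omega(\log N/\beta(X))$, we have $b^p_\cf\ge(1-o(1))\,p\,\beta(X)$.
\end{corollary}

For the property of Theorem~\ref{main1} with $\eps=1/4$, the corollary with
$p=1/2$ shows that $\beta(X)=O(\log n)$. In that game, therefore, the right to
save claims reduces the threshold bias from a power of $n$ to at most a
constant times $\log n$.

\subsection{Short games} \label{ss:short}

\proofof{Theorem~\ref{main4}}
Let $\sigma$ win the $(1:b)$ game within $T$ moves, and let Maker use the
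simulation. It ends within $T$ rounds. Every probe that lies in $X_p$ belongs
to Maker or to the real Breaker, so the number of such probes is at most
\[
m=(b'+1)T\le pb/32 .
\]

For $\omega\in\{0,1\}^m$, consider the run of the simulation in which probes
outside $X_p$ are rejected, and the $j$th probe inside $X_p$ is accepted if
and only if $\omega_j=1$. Stop this run if an $(m+1)$st probe lands in $X_p$.
Whatever Breaker does, the actual simulation coincides with one of these $2^m$
runs.

Fix $\omega$. Each probe is a new element, determined by the answers to the
earlier probes. So the successive probes lie in $X_p$ independently, each with
probability $p$. For the run to fail in a given round, that round must contain
$b+1$ probes, of which at most $m\le pb/2$ lie in $X_p$. By Chernoff's bound
this has probability at most $e^{-pb/8}$. Hence the probability that some run
fails is at most
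\[
2^m\,T\,e^{-pb/8}\le e^{2m-pb/8}\le e^{-pb/16}.
\]

For the last assertion, take $b=b_\cf-1$ and $b'=1$. Maker can pretend that
Breaker always claims $b$ elements, so we may take $T\le N/b_\cf$. If
$p=\omega(N/b_\cf^2)$, then $pb/T\to\infty$, and Maker wins the unbiased game
on $X_p$ a.s.
\eopf

\section{Open questions} \label{s:open}

\heading{How large a bias can be fragile?}
Consider the largest threshold bias of a game on $N$ elements that Breaker
wins unbiased on a typical half of the board. By Theorems~\ref{t:group}
and~\ref{main4}, it lies between $\Omega((N/\log N)^{1/3})$ and $O(\sqrt N)$.

In our construction the boxes must have size at least $b$, which forces
$e^{\Omega(b)}$ options, and each move of Maker removes only about a $1/b$
fraction of them. The game therefore lasts at least of order $b^2$ rounds, and
the board needs at least of order $b^3$ elements. This heuristic suggests that
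the lower bound is close to the truth.

\begin{conjecture}
There is a constant $C$ such that, if $b_\cf\ge N^{1/3}\log^C N$ and
$N\to\infty$, then Maker a.s.\ wins the unbiased game on $X_{1/2}$.
\end{conjecture}

\heading{Explicit properties.}
The boxes and pairings behind Theorem~\ref{main1} are chosen at random.

\begin{problem}
Find an explicit graph property for which $p_\cf\, b_\cf\ge n^{\Omega(1)}$.
\end{problem}

\heading{Which wins survive thinning?}
It is shown in~\cite{ss} that Maker's win survives thinning when it is
certified by Beck's criterion for a family of large sets that she has to meet.
Theorem~\ref{main1} shows that some wins do not survive. A positive answer to
the following question would mean that, up to logarithmic factors, such
certificates account for all the wins that do.

\begin{problem}
Suppose that Maker a.s.\ wins on $X_p$ against bias $\log^C N$, where $C$ is a
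large constant. Is there a family $\cc$ such that every set meeting all
members of $\cc$ is winning, and
\[
\sum_{A\in\cc}\exp\left(-p\,|A|\log^{C'}N\right)<1
\]
for some constant $C'$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{be} J.~Beck, Remarks on positional games I,
{\em Acta Math. Acad. Sci. Hungar.} 40 (1982), 65--71.

\bibitem{bebook} J.~Beck, {\em Combinatorial Games: Tic-Tac-Toe Theory},
Cambridge University Press, 2008.

\bibitem{bl} M.~Bednarska and T.~\L uczak, Biased positional games for which
random strategies are nearly optimal, {\em Combinatorica} 20 (2000), 477--488.

\bibitem{ce} V.~Chv\'atal and P.~Erd\H os, Biased positional games,
{\em Ann. Discrete Math.} 2 (1978), 221--229.

\bibitem{es} P.~Erd\H os and J.~L.~Selfridge, On a combinatorial game,
{\em J. Combin. Theory Ser. A} 14 (1973), 298--301.

\bibitem{fgkn} A.~Ferber, R.~Glebov, M.~Krivelevich and A.~Naor, Biased games
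on random boards, {\em Random Structures Algorithms} 46 (2015), 651--676.

\bibitem{fkn} A.~Ferber, M.~Krivelevich and H.~Naves, Generating random graphs
in biased Maker--Breaker games, {\em Random Structures Algorithms} 47 (2015),
615--634.

\bibitem{kw} D.~J.~Kleitman and K.~J.~Winston, On the number of graphs without
4-cycles, {\em Discrete Math.} 41 (1982), 167--172.

\bibitem{lnr} S.~L\"uderssen, F.~Nie\ss en and S.~Rathke, Maker Breaker games
on a budget, arXiv:2609.38138 (2026).

\bibitem{ms} T.~M\"uller and M.~Stojakovi\'c, A threshold for the
Maker--Breaker clique game, {\em Random Structures Algorithms} 45 (2014),
318--341.

\bibitem{ne} R.~Nenadov, Probabilistic and game thresholds,
arXiv:2610.30730 (2026).

\bibitem{nss} R.~Nenadov, A.~Steger and M.~Stojakovi\'c, On the threshold for
the Maker--Breaker $H$-game, {\em Random Structures Algorithms} 49 (2016),
558--578.

\bibitem{pp} J.~Park and H.~T.~Pham, A proof of the Kahn--Kalai conjecture,
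{\em J. Amer. Math. Soc.} 37 (2024), 235--243.

\bibitem{ss} M.~Stojakovi\'c and T.~Szab\'o, Positional games on random
graphs, {\em Random Structures Algorithms} 26 (2005), 204--223. Problem numbers
refer to arXiv:math/0601659.

\end{thebibliography}

\end{document}
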